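\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{The Icosahedron Minimizes the Energy of\\ Twelve Charges in a Harmonic Trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\startproof{\medskip\noindent{\bf Proof: }}
\def\endproof{$\spadesuit$\medskip}
\def\R{\mathbb{R}}

\begin{document}
\maketitle

\begin{abstract}
Using a two-variable under-approximation of the Coulomb potential,
we solve the $12$-electron case of Thomson's plum pudding problem:
the regular icosahedron is the unique ground state of $12$ equal
charges moving freely in an isotropic harmonic trap in $\R^3$.
Equivalently, it is the unique minimal central configuration of
$12$ equal masses. The ground state was previously known for at
most $6$ charges. The proof needs no computer search.
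\end{abstract}

\section{Introduction}

\subsection{The Plum Pudding Problem}

For a configuration $X=\{x_1,\dots,x_n\}$ of distinct points in $\R^3$, put
\begin{equation}
U(X)=\sum_{i<j}\frac{1}{|x_i-x_j|}, \qquad I(X)=\sum_i |x_i|^2 .
\end{equation}
In Thomson's model of the atom [{\bf Th}], $n$ electrons sit inside a
ball of radius $\rho$ which carries a uniform charge of total size $n$.
Up to a constant, their energy is
\begin{equation}
{\cal E}_\kappa=U+\frac{\kappa}{2}I, \qquad \kappa=n/\rho^3.
\end{equation}
The {\it plum pudding problem\/} asks for the configurations which
minimize ${\cal E}_\kappa$. The same energy describes cold ions in an
isotropic trap. Up to scale, its minimizers are the minimizers of
$U\sqrt I$. In celestial mechanics these are called the
{\it minimal central configurations\/} of $n$ equal masses.

The study of the spatial equilibria goes back to F\"oppl [{\bf F}].
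Numerical searches [{\bf RSHDW}], [{\bf BGS}] indicate that the charges
form a single shell when $n\le 12$, that this shell is the regular
icosahedron when $n=12$, and that a charge moves to the center when
$n=13$. The paper [{\bf BGS}] also surveys the problem.

Few cases have been proved. For $n\le4$ the minimizer is a regular
simplex. The cases $n=5,6$ follow from the computer-assisted
classification of central configurations in [{\bf MZ}]. I know of no
solved case with $n>6$. For $n=12$ and $\kappa=1$, the general bound of
Lieb and Narnhofer [{\bf LN}] gives ${\cal E}_1\ge 45.80$, while the
icosahedron has energy $46.088\dots$; see [{\bf BGS}].

More is known when the charges are forced to lie on a sphere.
There Andreev [{\bf A}] proved that the icosahedron minimizes $U$, and
Cohn and Kumar [{\bf CK}] extended this to all completely monotonic
functions of squared distance. There are computer-assisted solutions
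for several other small numbers of points; see for instance
[{\bf S}], [{\bf Sh}], [{\bf KLT}]. These results do not control
configurations whose points have different radii. Such configurations
are serious competitors. Numerically, $11$ points on a shell and one at
the center come within half a percent of the icosahedral value of
$U\sqrt I$.

\subsection{Results}

The regular icosahedron inscribed in the unit sphere has Coulomb energy
\begin{equation}
U_0=3+15\sqrt{5+2\sqrt5}=49.165253\dots
\end{equation}

\begin{theorem}[Main]
\label{main}
Every configuration of $12$ distinct points in $\R^3$ satisfies
$$U\sqrt I\ \ge\ U_0\sqrt{12}.$$
Equality holds exactly for the regular icosahedra centered at the origin.
\end{theorem}

So the icosahedron is the only minimal central configuration of $12$
equal masses, up to similarity. By the inequality of arithmetic and
geometric means, ${\cal E}_\kappa\ge\frac32(\kappa U^2I)^{1/3}$, with
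equality exactly when $U=\kappa I$. This gives the following result.

\begin{corollary}
For $n=12$ and any $\kappa>0$, the minimum of ${\cal E}_\kappa$ is
$\frac32(12\kappa U_0^2)^{1/3}$. It is attained only by the centered
regular icosahedra of circumradius $(U_0/12\kappa)^{1/3}$.
\end{corollary}

In Thomson's model this circumradius is about $0.699\rho$, so the
icosahedron does lie inside the ball. The Main Theorem also handles
other traps.

\begin{corollary}
Let $W:[0,\infty)\to(-\infty,\infty]$ be convex. For $n=12$, every
finite energy minimizer of $U+\sum_iW(|x_i|^2)$ is a centered regular
icosahedron.
\end{corollary}

\startproof
Replace $X$ by a centered regular icosahedron with the same $I$.
By Jensen's inequality the second term does not increase. By the Main
Theorem the first term strictly decreases, unless $X$ was already such
an icosahedron.
\endproof

This covers the traps $|x|^p$ with $p\ge2$, with or without an extra
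repelling charge fixed at the origin.

\subsection{Outline of the Paper}

In \S\ref{pairsec} I bound $1/|x-x'|$ from below by a positive definite
kernel on $\R^3$ which is exact on the icosahedron.

In \S\ref{radsec} I use this kernel to eliminate all the angles.
The outcome is the Radial Theorem, a lower bound for $U$ which involves
only the $12$ radii.

In \S\ref{estsec} I estimate the functions of one variable which appear
in the Radial Theorem.

In \S\ref{proofsec} I prove the Main Theorem. There are two cases,
according to whether some point is near the origin.

\subsection{Discussion}

The use of an interpolating polynomial which lies below the potential,
together with positive definiteness, is the method of [{\bf Y}],
[{\bf A}] and [{\bf CK}]. For points on the unit sphere our argument
reduces to that method. Schwartz [{\bf S}] combines under-approximation
with stereographic coordinates, and with lower bounds on cells given by
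vertex values minus a second order error. We use these devices too.
The closest work on free configurations that I know is [{\bf JXY}].
It treats up to $9$ points in the plane with the logarithmic potential,
and for $8$ and $9$ points it uses positive definite kernels which
depend on the radii. The resulting inequality in three variables is
verified there by computer.

Two things let us avoid such a computation. First, our pair inequality
comes from an exact sum of two squares. Second, we let the scale depend
on the configuration. When no point is near the origin we take $I=12$,
and our bound is sharp. Otherwise we take $I=11$, the natural scale for
$11$ points around a center.

The cases $7\le n\le11$ and $n\ge13$ are not settled here.

\medskip\noindent
{\bf Convention:} The constants below are explicit algebraic numbers.
Those printed with six or seven decimal places are correct to within
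$10^{-6}$.

\section{The Pair Inequality}
\label{pairsec}

\subsection{Two Polynomials}

Define
\begin{equation}
f(t)=\frac1{\sqrt{2-2t}},\qquad
p(t)=(1+t)\big(t^2-\tfrac15\big),\qquad
\Omega(t)=(1+t)\big(t^2-\tfrac15\big)^2 .
\end{equation}
A vertex of the unit icosahedron has inner product $1/\sqrt5$ with five
other vertices, $-1/\sqrt5$ with five more, and $-1$ with the last one.
These numbers are the roots of $\Omega$.

Let $h(t)=\sum_{k=0}^4b_kt^k$ be the polynomial which agrees with $f$ at
$-1$ and agrees with $f$ to first order at $\pm1/\sqrt5$. Let
\begin{equation}
\label{gdef}
g(t)=h'(t)-2b_4\,p(t)=\sum_{k=0}^3g_kt^k .
\end{equation}

Put $A=f(1/\sqrt5)=\sin72^\circ$ and $B=f(-1/\sqrt5)=\sin36^\circ$.
Since $f'=f^3$, the conditions on $h$ are $h(-1)=1/2$ and
$$
b_0+\frac{b_2}5+\frac{b_4}{25}=\frac{A+B}2,\qquad
b_2+\frac{2b_4}5=\frac{\sqrt5\,(A^3-B^3)}4,
$$
$$
b_1+\frac{b_3}5=\frac{\sqrt5\,(A-B)}2,\qquad
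b_1+\frac{3b_3}5=\frac{A^3+B^3}2 .
$$
Solving them, we find
$$
\begin{array}{c|ccccc}
k&0&1&2&3&4\\ \hline
b_k&0.7018134&0.3433961&0.3087093&0.3137678&0.1466412\\
g_k&0.4020525&0.6760751&0.6480211&0.2932824&
\end{array}
$$
All these coefficients are positive. We also record
$$h(1)=1.8143278,\qquad m:=b_0+\frac{b_2}3+\frac{b_4}5=0.8340447 .$$
Checking one monomial at a time, we see that
$$12m=h(1)+5h(1/\sqrt5)+5h(-1/\sqrt5)+h(-1).$$
Since $U_0=6(5A+5B+\frac12)$, this gives the exact relation
\begin{equation}
\label{quad}
U_0=72m-6h(1).
\end{equation}

\subsection{A Sum of Two Squares}

\begin{lemma}
\label{twovar}
Let $\tau$ and $z$ be real numbers with $t=\tau+z\in[-1,1)$. Then
$$f(t)\ge h(\tau)+z\,g(\tau).$$
If equality holds, then $z=0$ and $\Omega(t)=0$.
\end{lemma}

\startproof
We have
\begin{equation}
\label{stieltjes}
f(t)=\frac1{\pi\sqrt2}\int_1^\infty f_\beta(t)\,\frac{d\beta}{\sqrt{\beta-1}},
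\qquad f_\beta(t)=\frac1{\beta-t}.
\end{equation}
Build $h_\beta$ and $g_\beta$ from $f_\beta$ in the same way that we
built $h$ and $g$ from $f$. The construction is linear in the five
interpolation data. So $h$ and $g$ are the integrals of $h_\beta$ and
$g_\beta$ against the measure in Equation \ref{stieltjes}. Since
$\Omega(\beta)>0$, both claims follow by integration from the identity
\begin{equation}
\label{sos}
\begin{split}
&\Omega(\beta)\big(f_\beta(t)-h_\beta(\tau)-zg_\beta(\tau)\big)\\
&\qquad=\frac{1+t}{\beta-t}\Big(t^2-\tfrac15+z(\beta-t)\Big)^2+z^2(\beta+\tau)^2 .
\end{split}
\end{equation}

To prove the identity, let $H=\Omega(\beta)h_\beta$. Then
$$
H(t)=\frac{\Omega(\beta)-\Omega(t)}{\beta-t}
=t^4+(\beta+1)t^3+\big(\beta^2+\beta-\tfrac25\big)t^2+\cdots,
$$
because this quartic differs from $\Omega(\beta)f_\beta(t)$ by
$\Omega(t)/(\beta-t)$. Also $\Omega(\beta)g_\beta=H'-2p$. Hence the left
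side of Equation \ref{sos} is
$$
\frac{\Omega(t)}{\beta-t}+\big(H(t)-H(\tau)-zH'(\tau)\big)+2zp(\tau).
$$
The middle term equals
$$
z^2\Big(3\tau^2+2\tau t+t^2+(\beta+1)(2\tau+t)+\beta^2+\beta-\tfrac25\Big),
$$
and the last term equals
$$
2zp(t)-2z^2\Big(\tau^2+\tau t+t^2+\tau+t-\tfrac15\Big).
$$
The total is
$$
\frac{\Omega(t)}{\beta-t}+2zp(t)+z^2(1+t)(\beta-t)+z^2(\beta+\tau)^2 .
$$
The first three terms make up the first square in Equation \ref{sos}.
\endproof

\subsection{Stereographic Coordinates}

To a point $x\in\R^3$ we attach the quantities
\begin{equation}
\zeta=\frac{1-|x|^2}{1+|x|^2}\in(-1,1],\qquad
w=\sqrt{1+\zeta},\qquad y=w^2x,\qquad q=|y|^2=1-\zeta^2 .
\end{equation}
The map $x\mapsto(y,\zeta)$ is inverse stereographic projection into
the unit sphere of $\R^4$. The origin has $\zeta=1$, and the unit sphere
of $\R^3$ is the set $\zeta=0$. We treat $w$ and $q$ as functions of
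$\zeta$.

\begin{lemma}[Pair Inequality]
\label{pair}
For distinct points $x,x'\in\R^3$,
$$\frac1{|x-x'|}\ \ge\ ww'\Big(h(y\cdot y')+\zeta\zeta'\,g(y\cdot y')\Big).$$
If $x,x'$ are unit vectors and equality holds, then
$x\cdot x'\in\{-1,\pm1/\sqrt5\}$.
\end{lemma}

\startproof
Since $w^2|x|^2=1-\zeta$, we have
$$
(ww')^2|x-x'|^2=(1-\zeta)(1+\zeta')+(1+\zeta)(1-\zeta')-2y\cdot y'=2-2t,
$$
where $t=y\cdot y'+\zeta\zeta'$. This $t$ is the inner product of two
distinct unit vectors in $\R^4$, so $t\in[-1,1)$. Thus
$1/|x-x'|=ww'f(t)$. Now apply Lemma \ref{twovar} with $\tau=y\cdot y'$
and $z=\zeta\zeta'$.
\endproof

\section{The Radial Theorem}
\label{radsec}

\subsection{The Statement}

Give $\R^5$ the inner product
$\langle u,v\rangle=\sum_{k=1}^5\alpha_ku_kv_k$ and the corresponding
norm $\|\cdot\|$, where
\begin{equation}
\begin{split}
\alpha&=\Big(b_0,\ \frac{b_2}3,\ \frac{b_4}5,\ g_0,\ \frac{g_2}3\Big)\\
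&=(0.7018134,\ 0.1029031,\ 0.0293282,\ 0.4020525,\ 0.2160070).
\end{split}
\end{equation}
Define
\begin{equation}
\phi(\zeta)=w\,(1,\,q,\,q^2,\,\zeta,\,\zeta q),\qquad
S(\zeta)=w^2\big(h(q)+\zeta^2g(q)\big).
\end{equation}
The function $S$ is the value on the diagonal of the kernel in the Pair
Inequality. We expand these functions about the unit sphere in the
variable
\begin{equation}
\eta=\frac{\zeta}{1+\zeta}=\frac{1-|x|^2}2 .
\end{equation}
Put
$$
\phi_0=(1,1,1,0,0),\qquad
\phi_1=\big(\tfrac12,\tfrac12,\tfrac12,1,1\big),\qquad
\delta(\zeta)=\phi(\zeta)-\phi_0-\eta\,\phi_1 .
$$
Note that
\begin{equation}
\label{gram}
\|\phi_0\|^2=m,\qquad \langle\phi_0,\phi_1\rangle=m/2,\qquad
\|\phi_1\|^2=0.8265707 .
\end{equation}
Finally, put
\begin{equation}
\label{VL}
V(\zeta)=12\langle\phi_0,\delta\rangle-\frac{S-h(1)(1+\eta)}2,\qquad
L(\zeta)=\langle\phi_1,\delta\rangle .
\end{equation}

\begin{theorem}[Radial]
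\label{radial}
Let $X$ be a configuration of $12$ distinct points in $\R^3$, and let
$\theta=(12-I)/2$. Then
$$
U\ \ge\ U_0\Big(1+\frac\theta{12}\Big)+\frac{\theta^2}2\|\phi_1\|^2
+\sum_i\big(V(\zeta_i)+\theta L(\zeta_i)\big)
+\frac12\Big\|\sum_i\delta(\zeta_i)\Big\|^2 .
$$
If equality holds, then every pair of points of $X$ gives equality in
the Pair Inequality.
\end{theorem}

\subsection{Removing the Angles}

The next lemma is a standard form of positive definiteness.

\begin{lemma}
\label{tensor}
Let $c_i\in\R$ and $y_i\in\R^3$, and let $k\ge0$ be an integer. The sum
$\sum_{i,j}c_ic_j(y_i\cdot y_j)^k$ is non-negative. When $k$ is even,
it is at least
$$\frac1{k+1}\Big(\sum_ic_i|y_i|^k\Big)^2 .$$
\end{lemma}

\startproof
The sum is the squared Euclidean norm of the tensor
$M=\sum_ic_iy_i^{\otimes k}$. Suppose $k$ is even, and let $N$ be the
average of $u^{\otimes k}$ over unit vectors $u\in\R^3$. The average of
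$(y\cdot u)^k$ is $|y|^k/(k+1)$. Therefore
$$M\cdot N=\frac1{k+1}\sum_ic_i|y_i|^k,\qquad N\cdot N=\frac1{k+1}.$$
The Cauchy-Schwarz inequality gives the result.
\endproof

\subsection{Proof of the Radial Theorem}

Sum the Pair Inequality over ordered pairs $i\ne j$, and add and
subtract the diagonal terms. This gives
$$
2U\ge\sum_{k=0}^4b_k\sum_{i,j}w_iw_j(y_i\cdot y_j)^k
+\sum_{k=0}^3g_k\sum_{i,j}w_i\zeta_i\,w_j\zeta_j(y_i\cdot y_j)^k
-\sum_iS(\zeta_i).
$$
The $b_k$ and $g_k$ are positive, so we may apply Lemma \ref{tensor} to
each inner sum. We get
\begin{equation}
\label{step}
2U\ge\Big\|\sum_i\phi(\zeta_i)\Big\|^2-\sum_iS(\zeta_i).
\end{equation}

Since $\sum_i\eta_i=\theta$, we have
$\sum_i\phi(\zeta_i)=12\phi_0+\theta\phi_1+\sum_i\delta(\zeta_i)$.
By Equation \ref{gram}, the squared norm in Equation \ref{step} is
$$
144m+12m\theta+\theta^2\|\phi_1\|^2
+2\sum_i\big\langle12\phi_0+\theta\phi_1,\delta(\zeta_i)\big\rangle
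+\Big\|\sum_i\delta(\zeta_i)\Big\|^2 .
$$
Also
$$
\sum_iS(\zeta_i)=h(1)(12+\theta)+\sum_i\big(S(\zeta_i)-h(1)(1+\eta_i)\big).
$$
By Equation \ref{quad},
$$144m+12m\theta-h(1)(12+\theta)=2U_0(1+\theta/12).$$
Substituting these into Equation \ref{step} and dividing by $2$ gives
the inequality. Equality requires equality at each step, and the first
step was the Pair Inequality.
\endproof

\section{Estimates in One Variable}
\label{estsec}

\subsection{Explicit Formulas}

From $w-1=\zeta/(1+w)$ and $\zeta-\eta=\zeta^2/w^2$ we get
\begin{equation}
\label{delta}
\delta=\zeta^2\big(J,\ \ J-w,\ \ J-w(2-\zeta^2),\ \ K,\ \ K-w\zeta\big),
\end{equation}
where
$$
J=\frac1{2w^2}-\frac1{2(1+w)^2},\qquad K=\frac1{w^2}+\frac1{1+w}.
$$
Since $0<w\le\sqrt2$, we have $J>0$ and $K>0.914$.

Expanding with Equation \ref{gdef}, we find
$h(1-u)+ug(1-u)=h(1)-2uT(u)$, where
\begin{equation}
\begin{split}
T(u)&=\frac{8b_4}5+\Big(\frac{b_2+3b_3}2-\frac{9b_4}5\Big)u-b_3u^2+\frac{b_4}2u^3\\
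&=0.234626+0.361052\,u-0.313768\,u^2+0.073321\,u^3 .
\end{split}
\end{equation}
Thus
\begin{equation}
\label{Sform}
S=w^2\big(h(1)-2\zeta^2T(\zeta^2)\big).
\end{equation}
Putting Equations \ref{delta} and \ref{Sform} into Equation \ref{VL},
and using Equation \ref{quad}, we get
\begin{equation}
\label{Vform}
V=\zeta^2\bigg(\frac{U_0}{12w^2}-\frac{6m}{(1+w)^2}
-12w\big(\alpha_2+\alpha_3(2-\zeta^2)\big)+w^2T(\zeta^2)\bigg),
\end{equation}
\begin{equation}
\label{Lform}
L=\zeta^2\bigg(\frac m2J+(\alpha_4+\alpha_5)K
-\frac w2\big(\alpha_2+\alpha_3(2-\zeta^2)\big)-\alpha_5w\zeta\bigg).
\end{equation}

\subsection{Three Sign Conditions}

\begin{lemma}
\label{Vpos}
$V(\zeta)\ge0.06\,\zeta^2$ for $\zeta\in(-1,1/3]$.
\end{lemma}

\startproof
On $[0,1]$ we have $T\ge0.234$. So the large bracket in
Equation \ref{Vform} is at least
$$\frac{4.097}{w^2}-\frac{5.005}{(1+w)^2}-1.939\,w+0.234\,w^2 .$$
Here $0<w\le2/\sqrt3$. The sum of the first two terms is decreasing in
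$w$, because $(1+w)/w>1.8$. The sum of the last two is decreasing as
well. At $w=2/\sqrt3$ the whole expression exceeds $0.067$.
\endproof

\begin{lemma}
\label{Lpos}
$L(\zeta)\ge0$ for $\zeta\in(-1,1]$.
\end{lemma}

\startproof
The large bracket in Equation \ref{Lform} is at least
$$0.618\times0.914-1.415\times(0.081+0.217)>0.14 .$$
\endproof

The function $V$ is negative near $\zeta=1$. To deal with points near
the origin we need the last term in the Radial Theorem. We keep just
one component of it. Define
\begin{equation}
D(\zeta)=\sum_{k=1}^5e_k\delta_k(\zeta),\qquad
e=\frac1{100}(20,\,-15,\,-5,\,49,\,-9).
\end{equation}

\begin{lemma}
\label{Dpos}
$D\ge0$ on $(-1,1]$, and
$\big\|\sum_i\delta(\zeta_i)\big\|^2\ge\sum_iD(\zeta_i)^2$.
\end{lemma}

\startproof
Equation \ref{delta} gives
\begin{equation}
\label{Dform}
D=\zeta^2\Big(w\,(0.25+0.09\,\zeta-0.05\,\zeta^2)+0.4\,K\Big)\ge0 .
\end{equation}
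Next,
$$\sum_k\frac{e_k^2}{\alpha_k}<0.057+0.219+0.086+0.598+0.038<1 .$$
So the Cauchy-Schwarz inequality gives
$\|\sum_i\delta(\zeta_i)\|^2\ge\big(\sum_iD(\zeta_i)\big)^2$.
The cross terms on the right are non-negative.
\endproof

\subsection{Points Near the Origin}

Define
\begin{equation}
G=V+\frac L2,\qquad F=G+\frac{D^2}2 .
\end{equation}

\begin{lemma}
\label{Fpos}
$F\ge0$ on $(-1,1]$, and $F>0.036$ on $[0.3,1]$.
\end{lemma}

The proof uses eight values of $F$ and an upper bound for $F''$.
First we put $G$ and $D$ in a convenient form. By Equation \ref{VL},
$$
G=\big\langle12\phi_0+\tfrac12\phi_1,\ \phi-\phi_0-\eta\phi_1\big\rangle
-\frac S2+\frac{h(1)}2(1+\eta).
$$
Using Equations \ref{gram}, \ref{Sform} and \ref{Dform}, and the
relation $\zeta^2K=w\zeta-\eta$, we get
\begin{equation}
\label{GD}
\begin{split}
G&=wQ+(1+\zeta)R-10.217048-0.907164\,\zeta-4.510390\,\eta,\\
D&=wE-0.4\,\eta .
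\end{split}
\end{equation}
Here $Q$, $R$ and $E$ are the following polynomials in $\zeta$.
\begin{align*}
Q&=\tfrac{49}4(\alpha_1+\alpha_2q+\alpha_3q^2)+\tfrac12\zeta(\alpha_4+\alpha_5q)\\
 &=10.217048+0.309030\,\zeta-1.979105\,\zeta^2-0.108004\,\zeta^3+0.359271\,\zeta^4,\\
R&=\zeta^2\,T(\zeta^2),\\
E&=0.4\,\zeta+0.25\,\zeta^2+0.09\,\zeta^3-0.05\,\zeta^4 .
\end{align*}

\begin{lemma}
\label{second}
$F''<12$ on $[0.3,1]$.
\end{lemma}

\startproof
We have $w'=1/(2w)$ and $\eta'=1/w^4$, and $1.3\le w^2\le2$.
There are four contributions to $F''$.
\begin{enumerate}
\item The quadratic $Q''$ is convex and is negative at $0$ and $1$.
So it is negative on $[0,1]$. Hence $Q'\le Q'(0.3)<-0.86$ and
$Q\ge Q(1)>8.79$ on our interval. Therefore
$$
(wQ)''=wQ''+\frac{Q'}w-\frac Q{4w^3}
<-\frac{0.86}{\sqrt2}-\frac{8.79}{8\sqrt2}<-1.38 .
$$

\item Write $u=\zeta^2$. Using $u^3\le u^2$, we have
$$
R'\le\zeta\,(0.47+1.45u-1.29u^2)<0.88,
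$$
$$
R''\le0.47+4.34u-5.3u^2<1.36 .
$$
So $\big((1+\zeta)R\big)''=2R'+(1+\zeta)R''<4.48$.

\item The $\eta$ term of $G$ contributes less than
$9.021/1.3^3<4.11$.

\item On $[0,1]$ we have $0<E''<0.63$. Hence $0.4\le E'\le0.97$ and
$0\le E\le0.69$. It follows that
$$
0\le D'=wE'+\frac E{2w}-\frac{0.4}{w^4}<1.72,
$$
$$
D''=wE''+\frac{E'}w-\frac E{4w^3}+\frac{0.8}{w^6}<2.23 .
$$
Also $0\le D\le D(1)<0.78$. So $(D^2/2)''=(D')^2+DD''<4.70$.
\end{enumerate}
The total is less than $-1.38+4.48+4.11+4.70=11.91$.
\endproof

\noindent{\bf Proof of Lemma \ref{Fpos}:}
On $(-1,0.3]$ we have $F\ge0$ by Lemmas \ref{Vpos} and \ref{Lpos}.
Equation \ref{GD} gives the following values.
{\small
$$
\begin{array}{c|rrrrrrrr}
\zeta&0.3&0.4&0.5&0.6&0.7&0.8&0.9&1\\ \hline
G&.0527&.0584&.0483&.0222&-.0188&-.0736&-.1424&-.2264\\
D&.0725&.1277&.1981&.2838&.3847&.5006&.6311&.7758\\
F&.0554&.0666&.0679&.0625&.0552&.0516&.0568&.0746
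\end{array}
$$
}
The rounding of the coefficients in Equation \ref{GD} affects $G$ by
less than $2\times10^{-5}$, and each entry is correct to within
$10^{-4}$. So $F>0.051$ at all eight points.

Let $[a,b]$ be the interval between two consecutive points. By
Lemma \ref{second}, the function $F(\zeta)+6(\zeta-a)(b-\zeta)$ is
concave on $[a,b]$, so it is smallest at an endpoint. Hence
$$F>0.051-6\times0.05^2=0.036$$
throughout $[a,b]$.
\endproof

\section{Proof of the Main Theorem}
\label{proofsec}

The quantity $U\sqrt I$ is invariant under scaling, and it equals
$U_0\sqrt{12}$ on a centered regular icosahedron. Call a configuration
{\it hollow\/} if $|x_i|^2\ge I/24$ for all $i$. This property is also
invariant under scaling.

\subsection{Case 1: Hollow Configurations}

Scale so that $I=12$. Then $\theta=0$. Each point has $|x_i|^2\ge1/2$,
which means that $\zeta_i\le1/3$. The Radial Theorem and
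Lemma \ref{Vpos} give
\begin{equation}
U\ge U_0+0.06\sum_i\zeta_i^2\ge U_0 .
\end{equation}
This is the desired inequality.

Suppose that $U=U_0$. Then every $\zeta_i$ is $0$, so $X$ lies on the
unit sphere. Equality holds in the Radial Theorem, so by
Lemma \ref{pair} all inner products of distinct points lie in
$\{-1,\pm1/\sqrt5\}$.

Take any point of $X$ as the north pole. Each of the other $11$ points
is the south pole or lies on one of the two circles at heights
$\pm1/\sqrt5$. If two points on the same circle differ in longitude by
$\omega$, then
$$\tfrac15+\tfrac45\cos\omega\le1/\sqrt5,$$
and so $\cos\omega\le\cos72^\circ$. Thus each circle holds at most five
points, and five only if they form a regular pentagon. To account for
$11$ points we need both pentagons and the south pole. The north pole
was an arbitrary point of $X$, so $X=-X$. Hence the two pentagons are
antipodal to each other, and $X$ is a regular icosahedron.

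\subsection{Case 2: The Remaining Configurations}

Suppose that $X$ is not hollow. This time scale so that $I=11$. Then
$\theta=1/2$. The Radial Theorem and Lemma \ref{Dpos} give
\begin{equation}
U\ge\frac{25}{24}U_0+\frac{\|\phi_1\|^2}8+\sum_iF(\zeta_i).
\end{equation}
Some point has $|x_i|^2<11/24<1/2$, and this point has $\zeta_i>1/3$.
By Lemma \ref{Fpos} its term in the sum exceeds $0.036$, and the other
terms are non-negative. Therefore
$$U>51.2138+0.1033+0.036>51.353 .$$
On the other hand,
$$U_0\sqrt{12/11}=51.3514\dots$$
So $U\sqrt I>U_0\sqrt{12}$ in this case, and the Main Theorem is proved.
\endproof

\section{References}

\noindent
[{\bf A}] N. N. Andreev, {\it An extremal property of the icosahedron},
East J. Approx. {\bf 2} (1996) 459--462.

\medskip\noindent
[{\bf BGS}] R. A. Battye, G. W. Gibbons and P. M. Sutcliffe,
{\it Central configurations in three dimensions},
Proc. R. Soc. Lond. A {\bf 459} (2003) 911--943; arXiv:hep-th/0201101.

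\medskip\noindent
[{\bf CK}] H. Cohn and A. Kumar,
{\it Universally optimal distribution of points on spheres},
J. Amer. Math. Soc. {\bf 20} (2007) 99--148.

\medskip\noindent
[{\bf F}] L. F\"oppl, {\it Stabile Anordnungen von Elektronen im Atom},
J. Reine Angew. Math. {\bf 141} (1912) 251--302.

\medskip\noindent
[{\bf JXY}] X. Ji, T. Xu and W. Yu,
{\it Optimal configurations for Mordell's problem}, arXiv:2611.03088 (2026).

\medskip\noindent
[{\bf KLT}] L. Kryvonos, L. Liehr and M. A. Taylor,
{\it Energy minimization for eight points on the sphere},
arXiv:2609.22077 (2026).

\medskip\noindent
[{\bf LN}] E. H. Lieb and H. Narnhofer,
{\it The thermodynamic limit for jellium},
J. Stat. Phys. {\bf 12} (1975) 291--310.

\medskip\noindent
[{\bf MZ}] M. Moczurad and P. Zgliczy\'nski,
{\it Central configurations in the spatial $n$-body problem for $n=5,6$
with equal masses}, arXiv:2006.06768 (2020).

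\medskip\noindent
[{\bf RSHDW}] R. Rafac, J. P. Schiffer, J. S. Hangst, D. H. E. Dubin and
D. J. Wales, {\it Stable configurations of confined cold ionic systems},
Proc. Natl. Acad. Sci. USA {\bf 88} (1991) 483--486.

\medskip\noindent
[{\bf S}] R. E. Schwartz,
{\it The triangular bi-pyramid minimizes a range of power law potentials},
arXiv:1512.04628 (2015).

\medskip\noindent
[{\bf Sh}] L. Shen,
{\it On the seven-particle clusters of Lennard-Jones and Thomson},
arXiv:2611.09925 (2026).

\medskip\noindent
[{\bf Th}] J. J. Thomson, {\it On the structure of the atom},
Phil. Mag. (6) {\bf 7} (1904) 237--265.

\medskip\noindent
[{\bf Y}] V. A. Yudin,
{\it Minimum potential energy of a point system of charges},
Discrete Math. Appl. {\bf 3} (1993) 75--81.

\end{document}
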